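\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\newcommand{\col}{\mathsf{col}}
\newcommand{\Gen}{\mathsf{GenMem}}
\newcommand{\Chr}{\mathsf{ChrMem}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\down}{\mathsf{down}}
\newcommand{\flip}{\mathsf{flip}}
\newcommand{\chk}{\mathsf{check}}
\newcommand{\reset}{\mathsf{reset}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\EvSafe}{\mathsf{EvSafe}}

\title{Two-sided Energy Games and Lifting for General Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

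\begin{document}
\maketitle

\begin{abstract}
Kozachinskiy asked whether a game over a finite arena can require infinite memory when, in one-player arenas, both players need only a constant number of states of general (non-chromatic) memory. We show that it can. To do so, we keep an energy level in an ordered group of affine maps and test it with respect to both the order and its inverse. This gives a prefix-independent winning condition for which the players need at most 2 and 4 states in one-player arenas, while an arena with two nodes requires infinite memory. We also show that constant one-player bounds guarantee constant two-player bounds only in the positional case, and we solve three problems on separating general memory from chromatic memory.
\end{abstract}

\section{Introduction}

We study how much memory is needed to win infinite-duration games over \emph{finite} arenas. In such a game, Alice and Bob move a token along the edges of a finite directed graph. Every node has an owner, who selects the next edge when the token is there. Edges carry colors from a finite set $C$, so a play spells an infinite word over $C$. Alice wins if this word lies in a set $W\subseteq C^\omega$, called the \emph{winning condition}, and Bob wins otherwise.

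A finite-memory strategy keeps its knowledge of the past in a finite automaton. The memory is \emph{general} (or chaotic) if the automaton reads the edges of the play, and \emph{chromatic} if it reads only their colors. General memory thus measures the size of an unrestricted finite-state controller. Strategies with a single state are called \emph{positional}.

Memory bounds are much easier to prove in \emph{one-player} arenas, where the opponent has no choices and one only has to find a good path. This explains the interest in \emph{one-to-two-player lifting} theorems. The first one is due to Gimbert and Zielonka~\cite{GZ}: if each player has optimal positional strategies in his or her one-player arenas, then both have them in all arenas. Bouyer, Le Roux, Oualhadj, Randour and Vandenhove~\cite{BLORV} extended it to chromatic memory of constant size. They also showed that finiteness of memory alone does not lift. Kozachinskiy~\cite{Klift} then located the threshold for chromatic memory. A sublinear bound in one-player arenas with $n$ nodes (with one automaton for each $n$) implies finite-memory determinacy, whereas the bound $2n+2$ does not.

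The positive results use chromaticity, and the one-player bounds in the negative results grow with the arena. This left the basic case of general memory undecided.

\begin{question}[Kozachinskiy, {\cite[Section 1.3]{Klift}}]
\label{q}
Can a payoff function fail to be finite-memory determined in two-player arenas, although a constant number of states of general memory suffices for both players in one-player arenas?
\end{question}

We answer Question~\ref{q} affirmatively. Our example is a prefix-independent winning condition over 6 colors. In one-player arenas, 2 states suffice for Alice and 4 states suffice for Bob. Yet there is an arena with two nodes in which Alice wins, and has no finite-memory winning strategy. Hence the theorems of~\cite{BLORV,Klift} have no analogue for general memory.

Our pairing of an order with its inverse parallels the idea by which Kozachinskiy~\cite{Kgroups} refuted Kopczy\'nski's union conjecture over finite arenas. He lets energy take values in a non-abelian ordered group, and combines the condition given by the order with the one given by the inverse order. Paths are easy to compare in each order separately, so one-player arenas remain simple for Alice, while an opponent can play one order against the other. In that example only Alice's one-player memory is controlled, and only positionality is lost. We need a constant bound for Bob as well, and a complete loss of finite memory. For that, in Section~\ref{sec:def} we use a group of affine maps, ordered by their values at a real number with a \emph{square-free} ternary expansion. The point is that two turns around a cycle push the energy irrevocably past one of our thresholds, so that nobody has to count turns. We prove the one-player bounds in Section~\ref{sec:one} and answer Question~\ref{q} in Section~\ref{sec:answer}.

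The last two sections treat related questions. In Section~\ref{sec:sharp} we show that the theorem of Gimbert and Zielonka does not survive a single additional state: one-player bounds 1 and 2 are compatible with unbounded memory in two-player arenas. In Section~\ref{sec:chrom} we turn to conditions with bounded general memory and unbounded chromatic memory. The first such condition over finitely many colors was found in~\cite{Ksep}. Problems 1--3 of that paper ask, respectively, for one that is a safety condition, for one that is prefix-independent, and for one with bounded general memory for both players. We solve all three.

\medskip

\textbf{Related works and open problems.} Casares and Ohlmann~\cite{CO} give, for every $n$, a condition for which Alice needs 2 states in her one-player arenas and $n$ states in general. Each of these conditions still has bounded memory, and their statement does not bound the memory of Bob. The first, finite, gap between general and chromatic memory is due to Casares~\cite{Cas}. Square-free words are a known source of non-regular languages with strong pumping properties, see e.g.~\cite{CFST}, and we use them in a similar spirit.

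We do not know whether the constants 2 and 4 are the smallest ones compatible with \emph{infinite} memory. In particular, we leave open whether finite-memory determinacy follows when, in one-player arenas, one player is positional and the other has constant general memory.

\section{Preliminaries}

Sets of colors are finite, and $\mathbb N=\{0,1,2,\ldots\}$. For $W\subseteq C^\omega$ we write $\overline W=C^\omega\setminus W$. We call $W$ \emph{prefix-independent} if adding or deleting a finite prefix never affects membership in $W$.

A \emph{graph} consists of a finite set of nodes $V$ and a set of edges $E\subseteq V\times C\times V$. The edge $(v,c,v')$ leaves $v$, enters $v'$ and has color $c$. A \emph{path} is a finite or infinite sequence of consecutive edges, and $\col(\pi)$ is the word of colors along a path $\pi$. A finite path, possibly empty, is \emph{simple} if it visits no node twice. A \emph{closed path} is a non-empty finite path that ends where it starts. The \emph{load} of a finite path is the largest number of times it leaves one node. For instance, a simple path followed by one more edge has load 1. A \emph{simple cycle} is a closed path of load 1.

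An \emph{arena} is a graph in which every node has an out-going edge and is owned by Alice or by Bob. It is \emph{one-player} for Alice if every node of Bob has just one out-going edge, and similarly for Bob. A \emph{strategy} of a player selects an out-going edge after each finite path that ends in a node of this player. A strategy of Alice is \emph{winning from $v$} if $\col(\pi)\in W$ for all infinite paths $\pi$ from $v$ consistent with it. For Bob, replace $W$ by $\overline W$. A strategy is \emph{optimal} if it is winning from every node from which its player has a winning strategy.

A strategy has \emph{$k$ states of general memory} if there are a set $Q$ of size $k$, an initial state $q_0\in Q$ and an update function $\delta\colon Q\times E\to Q$ such that the move after a path depends only on the last node of the path and on the state reached from $q_0$ by reading its edges. The memory is \emph{chromatic} if $\delta(q,e)$ depends only on $q$ and the color of $e$. As in~\cite{Ksep}, $\Gen(W)$ is the least $k$ such that Alice has an optimal strategy with $k$ states of general memory in every arena, or $\infty$ if there is no such $k$. We define $\Chr(W)$ in the same way with chromatic memory. We define $\Gen_1(W)$ like $\Gen(W)$, but over one-player arenas for Alice only. The corresponding quantities for Bob are obtained by replacing $W$ with $\overline W$.

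We will use three known results.

\begin{theorem}[Thue~\cite{Thue}]
\label{thm:thue}
There is an infinite word over $\{0,1,2\}$ which is square-free, that is, has no factor $yy$ with $y$ non-empty.
\end{theorem}

\begin{theorem}[\cite{GZ}]
\label{thm:gz}
If $\Gen_1(W)=\Gen_1(\overline W)=1$, then $\Gen(W)=\Gen(\overline W)=1$.
\end{theorem}

\begin{theorem}[Positionality of energy games, see~\cite{CdAHS,Kgroups}]
\label{thm:energy}
Give each color an integer weight, and let Alice win when the partial sums of weights are bounded from below. Then the nodes of every arena can be split into two sets such that a single positional strategy of Alice is winning from all nodes of the first set, and a single positional strategy of Bob is winning from all nodes of the second.
\end{theorem}

Only Theorem~\ref{thm:thue} is needed to answer Question~\ref{q}.

\section{Definition of the Two-sided Energy Condition}
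\label{sec:def}

Fix a square-free word $\theta=\theta_1\theta_2\ldots\in\{0,1,2\}^\omega$ and set $\xi=\sum_{i\ge1}\theta_i3^{-i}$. Our set of colors is
\[C=\{0,1,2,\varepsilon,\lo,\hi\}.\]
We call $0,1,2$ \emph{digits} and $\lo,\hi$ \emph{tests}, and we put $D=\{0,1,2,\varepsilon\}$. Colors from $D$ act on a real number $x$, the energy level, by
\[x\cdot c=3x-c\quad\text{for a digit }c,\qquad x\cdot\varepsilon=x.\]
A word $u\in D^*$ acts letter by letter, from left to right. The map $x\mapsto x\cdot u$ is strictly increasing. For a path $\pi$ without tests, $x\cdot\pi$ stands for $x\cdot\col(\pi)$.

\begin{definition}
A \textbf{block} of $\alpha\in C^\omega$ is an occurrence of a factor $t\,u\,t'$, where $t,t'$ are tests and $u\in D^*$. It \textbf{fails} if
\[\big(t'=\lo\ \text{ and }\ \xi\cdot u<0\big)\qquad\text{or}\qquad\big(t'=\hi\ \text{ and }\ \xi\cdot u>1\big).\]
The \textbf{two-sided energy condition} $W_\theta$ consists of all $\alpha\in C^\omega$ with finitely many failed blocks.
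\end{definition}

So a test checks one bound on the energy and then resets the energy to $\xi$. Clearly, $W_\theta$ is prefix-independent.

Here is the same definition in the language of~\cite{Kgroups}. Let $G$ be the group of maps $x\mapsto 3^kx+b$ with $k\in\mathbb Z$ and $b\in\mathbb Z[1/3]$, acting on the right. Put $g\le h$ if $\xi\cdot g\le\xi\cdot h$. Since $\theta$ is not eventually periodic, $\xi$ is irrational, so this is a total order on $G$. The test $\lo$ requires the product of the letters of $u$ to lie in a fixed upward-closed set for $\le$, and $\hi$ does the same for the inverse order. Unlike the orders in~\cite{Kgroups}, ours is invariant only under multiplication on the right.

The choice of $\xi$ matters through the following fact.

\begin{proposition}
\label{prop:digits}
Let $u\in D^*$.
\begin{enumerate}[A)]
\item If $x<0$, then $x\cdot u<0$. If $x>1$, then $x\cdot u>1$.
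\item We have $\xi\cdot u\in[0,1]$ if and only if the digits of $u$ form a prefix of $\theta$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a digit $c$, we have $3x-c<0$ when $x<0$, and $3x-c>1$ when $x>1$. This gives A). For B), put $\xi_n=\sum_{i\ge1}\theta_{n+i}3^{-i}$, so that $\xi_0=\xi$. No suffix of $\theta$ equals $0^\omega$ or $2^\omega$, hence $0<\xi_n<1$. For a digit $c$,
\[\xi_n\cdot c=\xi_{n+1}+(\theta_{n+1}-c).\]
This equals $\xi_{n+1}$ if $c=\theta_{n+1}$, and lies outside $[0,1]$ otherwise. So the energy leaves $[0,1]$ exactly at the first digit that disagrees with $\theta$. By A), it never comes back.
\end{proof}

\section{Constant Memory in One-player Arenas}
\label{sec:one}

Our aim here is the following bound.

\begin{theorem}
\label{thm:one}
$\Gen_1(W_\theta)\le2$ and $\Gen_1(\overline{W_\theta})\le4$.
\end{theorem}

We obtain it from a general criterion, which will be used again in Section~\ref{sec:sharp}. An infinite path $\pi$ is a \emph{$W$-path} if $\col(\pi)\in W$. A closed path $\gamma$ is a \emph{$W$-loop} if $\col(\gamma)^\omega\in W$.

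\begin{proposition}
\label{prop:load}
Let $W$ be prefix-independent. Assume that every graph with a $W$-path has a $W$-loop of load at most $k$. Then $\Gen_1(W)\le k$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:one}, assuming Proposition~\ref{prop:load}]
We check the assumption of the proposition for each player.

\medskip
\emph{Alice.} Take a graph with a $W_\theta$-path. If some closed path has no tests, then some simple cycle has no tests, and it is a $W_\theta$-loop of load 1. So assume that every closed path contains a test.

Then our $W_\theta$-path has infinitely many tests, and some test edge occurs twice after its last failed block. The segment from the first of these occurrences up to, but excluding, the second is a $W_\theta$-loop. Let $\gamma$ be a shortest $W_\theta$-loop. By periodicity, no block of $\col(\gamma)^\omega$ fails. We claim that $\gamma$ has load at most 2.

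Regard $\gamma$ as a cyclic sequence of edges, and call the places between consecutive edges \emph{positions}. For a position $i$, let $u_i\in D^*$ be the word between the preceding test and $i$. Let $t_i$ be the first test after $i$, and let $w_i\in D^*$ be the word between $i$ and this test.

Suppose that three positions lie at the same node. Two of them, $i$ and $j$, have $t_i=t_j$. Exchanging their names if necessary, we may assume that
\begin{equation}
\label{eq:better}
\xi\cdot u_j\ge\xi\cdot u_i\ \text{ if }t_i=\lo,\qquad\qquad \xi\cdot u_j\le\xi\cdot u_i\ \text{ if }t_i=\hi.
\end{equation}
Let $\gamma'$ be the part of $\gamma$ leading from $i$ to $j$. It is a closed path, so it contains a test. Therefore $\col(\gamma')$ begins with $w_it_i$ and ends with a test followed by $u_j$. A block of $\col(\gamma')^\omega$ that lies inside one copy of $\gamma'$ also occurs in $\col(\gamma)^\omega$, so it does not fail. Every other block is a test followed by $u_jw_it_i$. We know that a test followed by $u_iw_it_i$ is not a failed block. By~\eqref{eq:better} and the monotonicity of $x\mapsto x\cdot w_i$, neither is a test followed by $u_jw_it_i$. So $\gamma'$ is a $W_\theta$-loop shorter than $\gamma$, a contradiction.

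\medskip
\emph{Bob.} Take a graph with a $\overline{W_\theta}$-path. Some edge $f$ opens infinitely many failed blocks of this path. Consider one of these blocks, and let $f'$ be its last edge. As $f$ occurs again later, there is a simple path $q$ from the end of $f'$ to the start of $f$. We assume that $f'$ has color $\lo$. For $\hi$, reverse all inequalities below and exchange the thresholds 0 and 1.

Let $\pi$ be a shortest path without tests from the end of $f$ to the start of $f'$ such that $\xi\cdot\pi<0$. If $\pi$ is simple, then $(\pi f')(qf)$ is a $\overline{W_\theta}$-loop of load at most 2. Otherwise, write $\pi=pyz$, where $py$ is the shortest prefix of $\pi$ that visits a node twice and $y$ is the simple cycle at its end. By the minimality of $\pi$,
\[\xi\cdot pyz<0\le\xi\cdot pz.\]
Hence $\xi\cdot py<\xi\cdot p$, and in particular $y$ contains a digit. Applying $y$ to both sides gives $\xi\cdot pyy<\xi\cdot py$. Moreover, $\xi\cdot py\le1$, since otherwise Proposition~\ref{prop:digits}\,A) would give $\xi\cdot pyz>1$. Thus $\xi\cdot pyy<1$.

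The digits of $pyy$ contain a square, so they do not form a prefix of $\theta$. By Proposition~\ref{prop:digits}\,B), $\xi\cdot pyy\notin[0,1]$. We conclude that
\[\xi\cdot pyy<0.\]
Let $z'$ be a simple path obtained from $z$ by deleting cycles. Proposition~\ref{prop:digits}\,A) gives $\xi\cdot pyyz'<0$. Therefore
\[(py)\,(y)\,(z'f')\,(qf)\]
is a $\overline{W_\theta}$-loop. Each of its four parts has load 1, so its load is at most 4.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:load}]
Take a one-player arena for Alice. In every strongly connected component $K$ that contains a $W$-path, choose a $W$-loop $\gamma_K$ of load at most $k$. Different chosen loops have no common nodes. Let $Z$ be the set of all their nodes. Any $W$-path eventually stays in one component, and by prefix-independence this component contains a $W$-path. So $Z$ is reachable from every node from which Alice can win.

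For a node $v$ of $\gamma_K$, number the departures of $\gamma_K$ from $v$ by $1,\ldots,k_v$, where $k_v\le k$. Alice uses the states $1,\ldots,k$. Outside $Z$, she follows a shortest path to $Z$, if there is one, and keeps her state. At a node $v$ of $\gamma_K$ in state $i$, she takes the edge of departure number $\min(i,k_v)$, and her new state is the number of the cyclically next departure of $\gamma_K$. At the nodes of Bob the prescribed edge is the only one available, and the state is updated by the same rule.

If $Z$ is reachable from the starting node, then the play enters some $\gamma_K$ and follows it forever. It is won by Alice because $W$ is prefix-independent.
\end{proof}

\section{Answering Question~\ref{q}}
\label{sec:answer}

In the following arena, the square belongs to Alice and the circle to Bob. Each arrow stands for three parallel edges.

\begin{center}
\begin{tikzpicture}
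\node[draw,rectangle,minimum size=1cm] (A) at (0,0) {};
\node[draw,circle,minimum size=1cm] (B) at (4,0) {};
\draw[thick,->] (A) to[bend left=30] node[above] {$0,\ 1,\ 2$} (B);
\draw[thick,->] (B) to[bend left=30] node[below] {$\varepsilon,\ \lo,\ \hi$} (A);
\end{tikzpicture}
\end{center}

\begin{theorem}
\label{thm:two}
In this arena, Alice has a strategy that is winning for $W_\theta$ from the square, but no such strategy has finite memory.
\end{theorem}

\begin{proof}
Alice wins by playing $\theta_{n+1}$ whenever she has played $n$ digits since the last test (or since the start, if there was no test). Then the digits of every block form a prefix of $\theta$. By Proposition~\ref{prop:digits}\,B), no block fails.

Now let $\sigma$ be any strategy of Alice that is winning from the square. A \emph{checkpoint} is a finite path from the square which is consistent with $\sigma$ and ends with a test. For a checkpoint $h$, let $\alpha_h\in\{0,1,2\}^\omega$ be the sequence of digits that $\sigma$ plays after $h$ if Bob always answers $\varepsilon$. We claim that $\alpha_h=\theta$ for some $h$.

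Suppose not. Bob creates a checkpoint by making a test in his first move. After each checkpoint $h$, he answers $\varepsilon$ as long as the digits played since $h$ form a prefix of $\theta$. As $\alpha_h\ne\theta$, at some moment they do not. By Proposition~\ref{prop:digits}\,B), the energy is then below 0 or above 1. Bob plays $\lo$ in the first case and $\hi$ in the second. This produces a failed block and a new checkpoint. The resulting play is consistent with $\sigma$ and has infinitely many failed blocks, a contradiction.

If $\sigma$ had finite memory, then every $\alpha_h$ would be eventually periodic, and so would contain a square. This is impossible for $\alpha_h=\theta$.
\end{proof}

Theorems~\ref{thm:one} and~\ref{thm:two} answer Question~\ref{q}, with the indicator of $W_\theta$ as the payoff function.

\medskip

\textbf{Further remarks.} The proof shows that $\theta$ can be computed from any winning strategy of Alice. There are uncountably many square-free words in $\{0,1,2\}^\omega$~\cite{BEM}, so we may take $\theta$ non-computable. Then Alice has no \emph{computable} winning strategy in our arena, while the one-player bounds are still 2 and 4.

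One can also see here the role of the two orders. When Alice is alone, she knows which test comes next, so she needs only one visit to a node for each order. Against Bob, she has to be ready for both tests at once, and this leaves her just one safe digit at every step.

\section{Lifting of Constant Bounds}
\label{sec:sharp}

For which $k$ and $\ell$ do the bounds $\Gen_1(W)\le k$ and $\Gen_1(\overline W)\le\ell$ imply that $\Gen(W)$ and $\Gen(\overline W)$ are finite? By Theorem~\ref{thm:gz}, they do for $k=\ell=1$. The next theorem, together with the symmetry between the players, shows that this is the only case.

\begin{theorem}
\label{thm:sharp}
There is a prefix-independent condition $W$ over 4 colors with $\Gen_1(W)=1$ and $\Gen_1(\overline W)\le2$ such that, for every $n\ge2$, optimal strategies of Bob need at least $n$ states of general memory in some arena with $3n$ nodes.
\end{theorem}

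\begin{proof}
This time we use the group $\mathbb Z$ and a single test. The colors are $-1,0,1$ and $\#$, where $\#$ has weight 0. A \emph{block} is an occurrence of a factor $\#u\#$ with $u\in\{-1,0,1\}^*$. Let $W$ consist of all words whose partial sums are bounded from below and which have finitely many blocks with negative sum. It is prefix-independent, so we may use Proposition~\ref{prop:load}.

\medskip
\emph{Alice alone.} A closed path without $\#$ is a $W$-loop if and only if its sum is non-negative. A closed path with $\#$ is a $W$-loop if and only if all its blocks, read cyclically, have non-negative sums. Every $W$-path contains a $W$-loop. Indeed, if it has infinitely many $\#$, cut it at two occurrences of the same $\#$-edge after the last negative block. Otherwise, consider the visits, after the last $\#$, to a node that is visited infinitely often. The partial sums at these visits cannot strictly decrease forever.

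Suppose that a shortest $W$-loop leaves some node twice. Up to a cyclic shift, it equals $\gamma_1\gamma_2$ for two closed paths at this node. First assume that one of them, say $\gamma_2$, has no $\#$. If its sum is non-negative, it is a $W$-loop. If its sum is negative, then $\gamma_1$ is a $W$-loop. Now assume that both contain $\#$. Let $w_i$ be the sum of $\gamma_i$ before its first $\#$, and $u_i$ its sum after its last $\#$. We have $u_1+w_2\ge0$ and $u_2+w_1\ge0$. Hence $u_i+w_i\ge0$ for some $i$, and $\gamma_i$ is a $W$-loop. Each case contradicts minimality, so there is a $W$-loop of load 1.

\medskip
\emph{Bob alone.} Take a graph with a $\overline W$-path. A simple cycle with negative sum is a $\overline W$-loop of load 1, so assume that there is none. Then partial sums are bounded from below on all paths, and our path has infinitely many negative blocks. Take one, $f\pi f'$, whose first edge $f$ occurs infinitely often. Deleting simple cycles from $\pi$ does not increase its sum, and gives a simple path $\pi'$. Let $q$ be a simple path from the end of $f'$ to the start of $f$. Then $(\pi'f')(qf)$ is a $\overline W$-loop of load at most 2.

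\medskip
\emph{Two players.} Take the nodes $s_j,a_j,d_j$ for $1\le j\le n$ and the edges
\begin{align*}
&s_j\xrightarrow{1}s_{j+1},\qquad d_j\xrightarrow{-1}d_{j+1},\qquad a_j\xrightarrow{\#}s_{j+1}&&(1\le j<n),\\
&s_n\xrightarrow{0}a_j,\qquad a_j\xrightarrow{-1}d_j&&(1\le j\le n),\\
&d_n\xrightarrow{\#}s_1.
\end{align*}
Bob owns $s_n$, Alice owns the other nodes, and the game starts at $s_1$. The $\#$-edges divide a play into rounds. A round has \emph{type} $i$ if it starts at $s_i$. In such a round, the token reaches $s_n$ with sum $n-i$, and Bob selects some $a_j$. Then Alice either \emph{pays} by going to $d_j$ or, if $j<n$, \emph{skips} to $s_{j+1}$. If she pays, the round has sum $j-i-1$ and the next type is 1. If she skips, the round has sum $n-i\ge0$ and the next type is $j+1$.

Bob wins by always selecting $j=i$. Indeed, Alice then has to pay at least once in every $n$ consecutive rounds, and each round in which she pays has sum $-1$.

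Take any strategy of Bob that is winning from $s_1$. Let Alice pay if $j>i$ or $j=n$, and skip otherwise. Rounds have bounded length, so the play would belong to $W$ if no round had negative sum. Hence some round has negative sum, which is possible only for $i=j=n$. Further, the type grows by at most 1 per round, and it grows from $i$ to $i+1$ only if Bob selects $j=i$. So in this play Bob uses all $n$ edges leaving $s_n$. This requires $n$ states.
\end{proof}

\section{Separating General and Chromatic Memory}
\label{sec:chrom}

One could still hope that the theory of~\cite{BLORV} covers all conditions with constant general memory for both players in \emph{two-player} arenas. We show that it does not. Recall that a \emph{safety} condition is one defined by a set of forbidden finite prefixes.

\begin{theorem}
\label{thm:chrom}
\leavevmode
\begin{enumerate}[A)]
\item There is a safety condition $\Safe$ over 4 colors such that
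\[\Gen(\Safe)=\Gen(\overline{\Safe})=2,\qquad\Chr(\Safe)=\Chr(\overline{\Safe})=\infty.\]
\item There is a prefix-independent condition $\EvSafe$ over 5 colors such that
\[\Gen(\EvSafe)=2,\qquad\Chr(\EvSafe)=\infty.\]
\end{enumerate}
\end{theorem}

Part A) solves Problems 1 and 3 of~\cite{Ksep}, and part B) solves Problem 2. Our energy levels come from the ``rope ladder'' poset of that paper, to which we add a bottom element. Let $\Omega=(\mathbb N\times\{0,1\})\cup\{\bot\}$. The \emph{height} of $(n,b)$ is $n$, and the height of $\bot$ is $-1$. Write $x\preceq y$ if $x=y$ or $x$ has smaller height than $y$. We let five colors act on $\Omega$. All of them fix $\bot$, and on the other elements they act as follows:
\begin{itemize}
\item $\up$ maps $(n,b)$ to $(n+1,b)$;
\item $\down$ maps $(n+1,b)$ to $(n,b)$, and $(0,b)$ to $\bot$;
\item $\flip$ exchanges $(0,0)$ with $(0,1)$ and fixes everything else;
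\item $\chk$ maps $(0,1)$ to $\bot$ and fixes everything else;
\item $\reset$ maps $(n,b)$ to $(0,0)$.
\end{itemize}
Give $\up$ weight 1, $\down$ weight $-1$, and $\flip,\chk$ weight 0. Each of these four colors changes the height by its weight, unless the result is $\bot$, and it never sends an element of positive height to $\bot$. It follows that these colors are monotone: $x\preceq y$ implies $x\cdot c\preceq y\cdot c$. Clearly, so is $\reset$.

An infinite word is \emph{safe from} $x\in\Omega$ if $x\cdot u\ne\bot$ for all its finite prefixes $u$. Let $\Safe$ be the set of words over $\{\up,\down,\flip,\chk\}$ that are safe from $(0,0)$. Let $\EvSafe$ be the set of words over all five colors that have a suffix which is safe from some $x\in\Omega$. A suffix of a word that is safe from some element is again safe from some element, so $\EvSafe$ is prefix-independent.

Given an arena, call a pair $(v,x)\in V\times\Omega$ \emph{good} if Alice can ensure from $v$ that the word of colors is safe from $x$, and \emph{bad} otherwise. Since the arena is finitely branching, from a bad pair Bob can force $\bot$ within a bounded number of moves. Let $d(v,x)$ be the least such bound. Finally, let $X$ be the set of nodes that occur in good pairs.

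The next proposition is an instance of the minimal-elements argument of Colcombet, Fijalkow and Horn~\cite{CFH}. We prove it in the form that we need.

\begin{proposition}
\label{prop:safe}
There are elements $x(v,i)\in\Omega$, for $v\in X$ and $i\in\{0,1\}$, and a strategy of Alice with states $0,1$, such that every play with this strategy started at $v\in X$ in state $i$ stays in $X$ and is safe from $x(v,i)$. Moreover, $x(v,0)=(0,0)$ whenever $(v,(0,0))$ is good.
\end{proposition}

\begin{proof}
For $v\in X$, let $m$ be the least height of an $x$ for which $(v,x)$ is good. Put $x(v,i)=(m,i)$ if $(v,(m,i))$ is good, and $x(v,i)=(m,1-i)$ otherwise. Then $(v,x(v,i))$ is good, and every good pair $(v,x)$ satisfies $x(v,i)\preceq x$ for some $i$.

At her node $v\in X$ in state $i$, Alice takes an edge $(v,c,v')$ such that $(v',x(v,i)\cdot c)$ is good. At a node of Bob, every out-going edge has this property. In both cases $v'\in X$, and Alice passes to a state $i'$ with $x(v',i')\preceq x(v,i)\cdot c$. By monotonicity and induction, if a play leads from $v$ and state $i$ to $v'$ and state $i'$ with colors $u$, then $x(v',i')\preceq x(v,i)\cdot u$. In particular, $x(v,i)\cdot u\ne\bot$.
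\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chrom}]
A memory with one state is chromatic. So it is enough to prove the three upper bounds on general memory and the three lower bounds on chromatic memory.

\medskip
\emph{Alice and $\Safe$.} The strategy from Proposition~\ref{prop:safe} with initial state 0 is optimal.

\medskip
\emph{Bob and $\Safe$.} Take an arena with $N$ nodes and apply Theorem~\ref{thm:energy} to the weights above. Let $U$ be the set of nodes from which Bob wins the energy game, and let $\tau$ be his positional strategy. Plays with $\tau$ from $U$ stay in $U$, because the energy condition is prefix-independent. Their partial sums are unbounded from below, so they are not safe from any element. From a node $v\notin U$, the positional strategy of Alice allows no reachable negative cycle, so it keeps all partial sums greater than $-N$. Hence, if $v\notin U$ and $(v,x)$ is bad, then $x$ has height less than $N$.

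Consider $v\notin U$ such that $(v,x)$ is bad for some $x\ne\bot$, and let $M<N$ be the largest height of such an $x$. Put $y(v,i)=(M,i)$ if $(v,(M,i))$ is bad, and $y(v,i)=(M,1-i)$ otherwise. Then $(v,y(v,i))$ is bad, and every bad pair $(v,x)$ satisfies $x\preceq y(v,i)$ for some $i$. For $x=(0,0)$ one can take $i=0$.

Bob uses the states $0,1$ and starts in state 0. In $U$ he follows $\tau$. At his node $v\notin U$ in state $i$, if $y(v,i)$ is defined, he takes an edge $(v,c,v')$ such that $(v',y(v,i)\cdot c)$ is bad and
\begin{equation}
\label{eq:rank}
d(v',y(v,i)\cdot c)<d(v,y(v,i)).
\end{equation}
At a node of Alice, every out-going edge has this property. In both cases, if $v'\notin U$ and $y(v,i)\cdot c\ne\bot$, he passes to a state $i'$ with $y(v,i)\cdot c\preceq y(v',i')$. All remaining moves and updates are arbitrary.

Let $(v_0,(0,0))$ be bad, and suppose that some play $v_0\xrightarrow{c_0}v_1\xrightarrow{c_1}\cdots$ with this strategy belongs to $\Safe$. Then it never enters $U$. Let $i_t$ be the state of Bob at time $t$, and let $x_t=(0,0)\cdot c_0\ldots c_{t-1}\ne\bot$. By induction, $y_t=y(v_t,i_t)$ is defined and $x_t\preceq y_t$. Indeed, this holds for $t=0$. If it holds for $t$, then $x_{t+1}\preceq y_t\cdot c_t$, so $y_t\cdot c_t\ne\bot$ and $y_t\cdot c_t\preceq y_{t+1}$.

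Consider the height of $y_t$ minus the height of $x_t$. It is always less than $N$. Applying $c_t$ to both elements preserves it. So it never decreases, and it increases whenever $y_{t+1}\ne y_t\cdot c_t$. Therefore $y_{t+1}=y_t\cdot c_t$ for all large $t$. By~\eqref{eq:rank}, the natural numbers $d(v_t,y_t)$ then decrease forever, a contradiction.

\medskip
\emph{Alice and $\EvSafe$.} We prove the following by induction on the number of nodes. Alice has a strategy with two states such that, from every node, either this strategy is winning or Bob has a winning strategy.

Suppose first that $X$ is empty. Then Bob wins from every node. He goes through the countably many pairs $(t,x)\in\mathbb N\times\Omega$ one by one. For each pair, he waits until at least $t$ moves have been made, and computes $x\cdot u$, where $u$ is the word of colors after the first $t$ moves. Together with the current node, this element forms a bad pair, so he can drive it to $\bot$ in finitely many moves. In the resulting play, no suffix is safe from any element.

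Now let $X$ be non-empty. Let $A\supseteq X$ be the set of nodes from which Alice can force a visit to $X$; she can do so positionally. Outside $A$, no node of Alice has an edge to $A$, and every node of Bob has an edge that avoids $A$. So $V\setminus A$, if non-empty, induces a smaller arena. Alice uses the strategy from Proposition~\ref{prop:safe} in $X$, the forcing strategy in $A\setminus X$, and the strategy given by induction in $V\setminus A$. These strategies share the same two states. The initial state is that of the last strategy, and the state is kept on edges for which no update is prescribed.

A play that enters $A$ reaches $X$, and is then won by Alice whatever her state is at that moment. A play that avoids $A$ is a play with the inductive strategy in the smaller arena. Finally, winning strategies of Bob in the smaller arena remain winning, because Alice cannot leave it. This completes the induction.

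\medskip
\emph{Chromatic memory.} Fix $k\ge1$ and put $m=k!$. Every map $h$ from a set of at most $k$ elements to itself satisfies $h^m=h^{2m}$. Hence the words
\[u_0=\up^{2m}\,\down^{m}\,\flip\ \up^{m}\,\down^{2m},\qquad u_1=\up^{m}\,\down^{m}\,\flip\ \up^{m}\,\down^{m}\]
act identically on the states of every chromatic memory with at most $k$ states. On the other hand, $(0,0)\cdot u_b=(0,b)$. Put $w_0=\chk$ and $w_1=\flip\ \chk$. Then $(0,0)\cdot u_bw_{b'}$ equals $(0,0)$ if $b=b'$, and $\bot$ otherwise.

Take nodes $p,q,r$. Join $p$ to $q$ by two paths colored $u_0$ and $u_1$, and join $q$ to $r$ by two paths colored $w_0$ and $w_1$, all with fresh inner nodes. The game starts at $p$.

For $\Safe$, add an $\up$-colored loop at $r$, and give $p$ and $q$ to different players. The owner of $q$ wins: Alice by matching the index chosen at $p$, Bob by choosing the other index. However, a strategy with $k$ states of chromatic memory makes the same choice at $q$ after $u_0$ and after $u_1$, so it loses in one of the two cases.

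For $\EvSafe$, add instead a $\reset$-colored edge from $r$ to $p$, and give $p$ to Bob and $q$ to Alice. She wins by always matching the index. If she uses $k$ states of chromatic memory, then at each visit to $p$ her next choice at $q$ is already determined, and Bob takes the other index. Every suffix of this play contains a factor $\reset\ u_bw_{1-b}$, which maps all of $\Omega$ to $\bot$. So Alice loses.

Since $k$ was arbitrary, all three chromatic memory complexities are infinite.
\end{proof}

\end{document}
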